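\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bS}{\overline{S}}
\newcommand{\git}{/\!\!/}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
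\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HC}{HC}

\title{Framed sheaves on crepant partial resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Craw and Wye identified the reduced Hilbert scheme of points on a crepant partial resolution of a Kleinian singularity with a Nakajima quiver variety. We extend their theorem to framed torsion-free sheaves of arbitrary rank, framing and Chern classes, at the level of functors: the quiver variety is the fine moduli space of framed sheaves with constant determinant. Without the determinant condition, the moduli space is non-reduced at each of its singular points. If the determinant is Cartier, the quiver variety is $\QQ$-factorial and has a unique projective crepant resolution. In general, once the second Chern class is large, the number of projective crepant resolutions is the dimension of a minuscule representation.
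\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero. Fix a nontrivial finite subgroup $\Gamma\subset\SL(2,\kk)$, with irreducible representations $\rho_0,\dots,\rho_r$ ($\rho_0$ trivial) and regular representation $\delta=\sum\delta_i\rho_i$. The exceptional curves $\ell_i$ of the minimal resolution $S\to\Af^2/\Gamma$ are indexed by $I=\{1,\dots,r\}$, and contracting those indexed by $K\subseteq I$ gives a crepant partial resolution $S_K$. Craw and Wye \cite[Theorem~1.1]{CW} proved that $\Hilb^n(S_K)_{\mathrm{red}}$ is the Nakajima quiver variety $\M_\theta(n\delta,\rho_0)$ for $\theta$ in the relative interior of
\[
\sigma_K=\{\theta\mid\theta(\delta)\ge0,\ \theta(\rho_k)=0\text{ for }k\in K,\ \theta(\rho_i)\ge(n-1)\theta(\delta)\text{ for }i\in I\setminus K\}.
\]
They also showed that this variety is $\QQ$-factorial and has a unique projective crepant resolution. Ideal sheaves of points are the framed torsion-free sheaves of rank one with trivial determinant. In this paper we treat all framed torsion-free sheaves, and we keep track of the scheme structure.

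To set up the moduli problem, compactify $S_K$ by gluing it to $[(\PP^2\setminus0)/\Gamma]$ along $(\Af^2\setminus0)/\Gamma$. The result is a proper Deligne--Mumford stack $\bS_K$ with boundary divisor $D=[\PP^1/\Gamma]$; let $U$ be its nonsingular locus. Put $J=\{0,\dots,r\}\setminus K$. The McKay bundles $\cV_j$ with $j\in J$ descend to $\bS_K$. Given a representation $W\neq0$ of $\Gamma$ with class $w=\sum w_i\rho_i$, a \emph{framed sheaf} is a torsion-free coherent sheaf $E$ on $\bS_K$ together with an isomorphism $E|_D\cong W\otimes\cO_D$. The role of the Chern classes is played by the numbers
\[
v_j=\dim H^1\big(\bS_K,\cV_j\otimes E(-D)\big),\qquad j\in J.
\]
Let $C$ be the affine Cartan matrix and let $\Phi_K^+$ be the set of positive roots supported on $K$. For $v\in\NN^{r+1}$, regard $\mu(v)=(w-Cv)|_K$ as a weight of this root system, and call $v$ \emph{minuscule} if $\mu(v)\cdot\beta\in\{0,1\}$ for all $\beta\in\Phi_K^+$. Every $(v_j)\in\NN^J$ extends uniquely to a minuscule vector $v$, so nothing is lost by indexing moduli spaces by such vectors.

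Let $\Fr_K(v,w)$ be the functor of flat families of framed sheaves with these invariants. A family $E$ over $T$ has \emph{constant determinant} if, locally on $T$, the line bundle $\det(E|_{U\times T})$ is pulled back from $U$. These families form a subfunctor $\Fr^{\det}_K(v,w)$ with the same $\kk$-points.

\begin{theorem}\label{thm:main}
Let $K\subseteq I$, let $w\neq0$ and let $v$ be minuscule. The functor $\Fr_K^{\det}(v,w)$ is represented by the quiver variety $\M_\theta(v,w)$ for every $\theta$ satisfying
\begin{equation}\label{eq:cone}
\theta(\delta)>0,\qquad\theta(\rho_k)=0\ \ (k\in K),\qquad\theta(\rho_i)>v_0\,\theta(\delta)\ \ (i\in I\setminus K).
\end{equation}
If $(v,w)=(n\delta,s\rho_0)$ with $n,s\ge1$, the same holds for every $\theta$ in the relative interior of $\sigma_K$. In particular, $\Fr^{\det}_K(v,w)$ is either empty or an irreducible normal variety with symplectic singularities.
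\end{theorem}

For $(v,w)=(n\delta,\rho_0)$ the functor is the Hilbert functor of $S_K$ (Corollary~\ref{cor:hilb}). This case recovers the isomorphism of Craw--Wye, which extends Kuznetsov \cite{Kuz} and was made explicit by Bertsch--Wye \cite{BW}. It does so without passing to the reduced subscheme, a step that Craw--Yamagishi \cite{CY} showed to be unnecessary for $n\le7$. For $K=\varnothing$ the theorem is due to Nakajima \cite{Nak07}, following Kronheimer--Nakajima \cite{KN}. For $K=I$ and $(v,w)=(n\delta,s\rho_0)$, Gammelgaard \cite{Gam1,Gam2} obtained a bijection on closed points, and Gammelgaard--Gyenge \cite{GG} obtained similar bijections for noncommutative partial resolutions.

Gammelgaard conjectured \cite[\S4]{Gam2} that his bijection is an isomorphism of schemes, or at least of the underlying reduced schemes. The second statement is true and the first is false.

\begin{theorem}\label{thm:nonreduced}
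The functor $\Fr_K(v,w)$ is an algebraic space whose reduced subspace is $\Fr_K^{\det}(v,w)$. It is nonsingular at $E$ if the stalks of $E$ have finite projective dimension, and it is non-reduced at $E$ otherwise.
\end{theorem}

\begin{example}
Let $K\ne\varnothing$ and let $Z\subset S_K$ consist of $n$ distinct points, one of them singular. Then $\Fr_K(n\delta,s\rho_0)$ is non-reduced at $I_Z\oplus\cO^{s-1}$. This happens even for $s=1$, so the comparison with the Hilbert scheme in \cite[Corollary~4.10]{Gam2} must be read as a statement about reduced schemes.
\end{example}

The proof of Theorem~\ref{thm:main} has two parts. First, monads and tilting give a morphism $\M_\theta(v,w)\to\Fr_K(v,w)$ that is bijective on closed points. Second, we compute the deformation space with constant determinant of a reflexive module over a Kleinian singularity. This space was studied by Ishii \cite{Ish}, who described its stratification by isomorphism type. We show that it is, as a scheme, the germ of a quiver variety of finite type. The reason is that the coefficients of the logarithm of the determinant supply exactly the trace relations needed to cut out that quiver variety. It follows that $\Fr_K^{\det}(v,w)$ is normal, and Zariski's Main Theorem completes the proof.

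The remaining assertions of Craw--Wye hold in every rank when the determinant is Cartier, and they fail in a precise way when it is not.

\begin{theorem}\label{thm:resolutions}
Let $w\neq0$, let $v$ be minuscule, and let $\mathsf W_K$ be the Weyl group of $K$.
\begin{enumerate}
\item[(i)] Suppose that $\Fr_K^{\det}(v,w)\neq\varnothing$. The determinants of its sheaves extend to line bundles on $\bS_K$ if and only if $\mu(v)=0$. In this case $\Fr_K^{\det}(v,w)$ is $\QQ$-factorial and has a unique projective crepant resolution.
\item[(ii)] For $n\gg0$, the variety $\Fr_K^{\det}(v+n\delta,w)$ is nonempty and has exactly $|\mathsf W_K\cdot\mu(v)|$ projective crepant resolutions. It is $\QQ$-factorial only if $\mu(v)=0$.
\end{enumerate}
All these resolutions are symplectic and are given by variation of GIT quotient.
\end{theorem}

\begin{example}
Take $K=I$, $v=0$ and $W$ a nontrivial character. Then (ii) concerns the colength $n$ subsheaves of a non-invertible reflexive sheaf of rank one. For $n\gg0$ their moduli space has $27$ projective crepant resolutions in type $E_6$, and $56$ in type $E_7$.
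\end{example}

\noindent\textbf{Conventions.} Parameter schemes are of finite type over $\kk$. Results on quiver varieties quoted from sources that work over $\mathbb C$ hold over $\kk$ by the Lefschetz principle.

\section{On framed modules and framed sheaves}

\subsection{Nakajima quiver varieties}
Consider the quiver with two vertices, loops $B_1,B_2$ at the first, an arrow $a$ from the second to the first, and an arrow $b$ back. Let $\Lambda'$ be its path algebra modulo $[B_1,B_2]+ab=0$, graded by path length. Let $\Gamma$ act on $B_1,B_2$ as it does on the coordinates $x,y$ of $\Af^2$, fixing $a$ and $b$. Put $\Lambda=\Lambda'\rtimes\Gamma$, and let $e$ be the idempotent of the second vertex.

A \emph{framed module} is a finite-dimensional $\Lambda$-module $M=V\oplus W$, where $W=eM$. It is \emph{unframed} if $W=0$. Unframed modules are modules over $\kk[x,y]\rtimes\Gamma$, or equivalently over the preprojective algebra $\Pi$ of the McKay graph \cite{CBH}. We write $\kk_i$ for the simple one at vertex $i$. Passing to the multiplicity spaces $V_i,W_i$ turns $M$ into a representation of the McKay quiver with a framing vertex attached to each vertex. The relation at $i$ says that
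\begin{equation}\label{eq:vertex}
V_i\xrightarrow{\ \iota_i\ }V_i^+\xrightarrow{\ \kappa_i\ }V_i,\qquad V_i^+=W_i\oplus\bigoplus_{\text{edges }i-l}V_l,
\end{equation}
is a complex. If $M$ has dimension vectors $(v,w)$, then $\dim V_k^+=2v_k+\mu(v)_k$ for $k\in K$.

Let $\Rep(v,w)$ be the affine scheme of such representations and let $G(v)=\prod\GL(V_i)$. A framed module is \emph{$\theta$-semistable} if $\theta\ge0$ on its unframed submodules and $\theta\le0$ on its unframed quotients. It is \emph{$\theta$-stable} if these inequalities are strict for nonzero submodules and quotients. The quiver variety $\M_\theta(v,w)$ is $\Rep(v,w)\git_\theta G(v)$ with its reduced structure. Its closed points are the S-equivalence classes of $\theta$-semistable modules with $W$ fixed. When nonempty, it is irreducible and normal with symplectic singularities \cite{CB03}, \cite[Theorem~1.2]{BS}.

Call $v$ \emph{dominant} if $\mu(v)\ge0$. Each coset of a finite root lattice in its weight lattice has a least dominant element, which is its unique dominant element pairing to $0$ or $1$ with every positive root \cite{Ste}. The extension by zero of any vector in $\NN^J$ is dominant. Hence each vector in $\NN^J$ has a unique minuscule extension $v\in\NN^{r+1}$, and
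\begin{equation}\label{eq:max}
v'\le v\quad\text{for every dominant $v'$ with }v'|_J=v|_J .
\end{equation}

\subsection{Monads and tilting}
Let $P=[\PP^2/\Gamma]$, with coordinates $x,y,z$ and $D=\{z=0\}$. Put $\bS=\bS_\varnothing$ and $X=\bS_I$, and write
\[
\bS\xrightarrow{\ h\ }\bS_K\xrightarrow{\ g\ }X\xleftarrow{\ \pi\ }P
\]
for the natural maps. A framed module $M$ defines a complex $\mathsf C(M)$ on $P$ in degrees $-1,0,1$:
\[
V\otimes\cO(-1)\xrightarrow{(x-zB_1,\ y-zB_2,\ zb)^t}(V\oplus V\oplus W)\otimes\cO\xrightarrow{(zB_2-y,\ x-zB_1,\ za)}V\otimes\cO(1),
\]
where $V\oplus V$ stands for $V\otimes\kk^2$. We have $V=H^1(\PP^2,\mathsf C(M)(-1))$. If $M$ is unframed, and is viewed as a sheaf of finite length, then $\mathsf C(M)=M[-1]$.

\begin{proposition}[Drinfeld]\label{prop:monad}
The functor $\mathsf C$ from framed modules to $D^b(P)$ is fully faithful. Its essential image consists of the complexes $F$ such that $\mathcal H^0(F)$ is torsion-free with restriction to $D$ of the form $W\otimes\cO_D$, the sheaf $\mathcal H^1(F)$ has finite support disjoint from $D$, and all other cohomology sheaves vanish.
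\end{proposition}

\begin{proof}
Without $\Gamma$, the description of the image is in \cite[\S5]{BFG}. There are no higher extensions among $\cO(-1),\cO,\cO(1)$ and no maps that lower the twist, so morphisms between monads in the derived category are chain maps. Comparing coefficients of $x$ and $y$ shows that a chain map comes from linear maps on $V$ and $W$, and comparing coefficients of $z$ shows that these form a module map. By full faithfulness, a $\Gamma$-structure on $\mathsf C(M)$ gives an action of $\Gamma$ on $M$. The result follows because morphisms in $D^b(P)$ are the invariant morphisms in $D^b(\PP^2)$.
\end{proof}

The McKay bundle $\cV_i$ on $S$ has rank $\delta_i$, and its degree on $\ell_l$ is $1$ if $l=i$ and $0$ otherwise. Extend it to $\bS$ by gluing it to $\rho_i^*\otimes\cO$, and put $\cV=\bigoplus\cV_i$. The bundle $\cV_J=\bigoplus_{j\in J}\cV_j$ descends to $\bS_K$. On $S_K$ it is a tilting bundle with endomorphism algebra $\Pi_J=e_J\Pi e_J$, where $e_J$ is the sum of the vertex idempotents in $J$; see \cite[\S3.2]{VdB} and \cite[\S1]{BW}.

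The sheaf of algebras $\cA=(gh)_*\sEnd(\cV)$ on $X$ equals $\Pi$ over $\Af^2/\Gamma$ and is Morita trivial away from the origin, so we identify coherent $\cA$-modules with coherent sheaves on $P$. The functors
\[
\Psi=R(gh)_*(\cV\otimes-)\colon D^b(\bS)\to D^b(P),\qquad\Psi_K=Rg_*(\cV_J\otimes-)\colon D^b(\bS_K)\to D^b(e_J\cA e_J)
\]
are equivalences, since this can be checked locally on $X$. The same holds for complexes that are bounded above. The projection formula gives $\Psi_K\circ Rh_*=e_J\Psi$.

The functor $\Psi$ sends $\cV_i^\vee(mD)$ to $\rho_i\otimes\cO(m)$, so $\Psi^{-1}\mathsf C(M)$ is a three-term complex of vector bundles. Let $\mathsf E(M)$ be the complex on $\bS_K$ obtained by applying $h_*$ to each term. The sheaf $R^1h_*\cV_i^\vee$ has finite support and its space of sections is a quotient of $H^1(S,\cV_i^\vee)=0$, so it vanishes. Therefore
\begin{equation}\label{eq:E}
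\mathsf E(M)=Rh_*\Psi^{-1}\mathsf C(M),\qquad\Psi_K\mathsf E(M)=e_J\mathsf C(M),\qquad H^1\big(\cV_j\otimes\mathsf E(M)(-D)\big)=V_j\quad(j\in J).
\end{equation}

\subsection{The moduli space}

\begin{lemma}\label{lem:vanishing}
Every framed sheaf $F$ on $\bS_K$ satisfies $H^0(F(-D))=H^2(F(-D))=0$.
\end{lemma}

\begin{proof}
The sheaf $F$ is locally free near $D$. Since $H^0(F(mD)|_D)=0$ for $m<0$, a section of $F(-D)$ vanishes to infinite order along $D$, and so is zero. Since $H^1(F(mD)|_D)=0$ for $m\ge0$, the group $H^2(F(-D))$ injects into $\varinjlim H^2(F(mD))=H^2(S_K,F)$. This vanishes because $S_K$ is projective over an affine scheme with fibres of dimension at most one.
\end{proof}

The stack of coherent sheaves on $\bS_K$ is algebraic and locally of finite type, with affine diagonal \cite{Hall}. Being torsion-free and being locally free near $D$ are open conditions, and framings form a relatively affine scheme. Lemma~\ref{lem:vanishing} applied to $\cV_j\otimes E$ shows that the $v_j$ are locally constant. Applied to $\sEnd(E)$, it shows that framed sheaves have no automorphisms. Thus $\Fr_K(v,w)$ is a quasi-separated algebraic space, locally of finite type.

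\section{Stability and torsion-free sheaves}

Fix $v$, $w$ and $\theta$ as in Theorem~\ref{thm:main}. We compare stability with a torsion pair, in the manner of Nagao--Nakajima \cite{NN}.

\subsection{The stability condition}
By \cite[\S3]{VdB}, the functor $\Psi_K$ identifies $\Pi_J$-modules with the tilt of the category of coherent sheaves on $S_K$ at a torsion pair. Thus every sheaf $G$ with proper support in $S_K$ fits into a sequence
\begin{equation}\label{eq:pair}
0\to G^+\to G\to G^-\to0
\end{equation}
in which $\Psi_K(G^+)$ and $\Psi_K(G^-)[1]$ are finite-dimensional $\Pi_J$-modules. Let $\mathsf A^+$ and $\mathsf A^-$ be the two classes of modules that arise in this way. They form a torsion pair in the category of finite-dimensional $\Pi_J$-modules, with torsion class $\mathsf A^-$ and torsion-free class $\mathsf A^+$.

If $G$ has generic length $d_i$ along the image of $\ell_i$ for $i\in I\setminus K$, and we set $d_0=0$, then $\chi(\cV_j\otimes G)=\delta_j\chi(G)+d_j$. A nonzero $G^-$ has no sections, so its support contains a curve. Hence dimension vectors, restricted to $J$, have the following form, with $m\geq0$ and $d\ge0$:
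\begin{equation}\label{eq:dims}
m\delta+d\ \text{ on }\mathsf A^+,\qquad\qquad m\delta-d\ \text{ with }d\ne0\ \text{ on nonzero modules in }\mathsf A^-.
\end{equation}
For a framed module $M$, let $M'$ be its largest unframed submodule and $M''$ its largest unframed quotient.

\begin{lemma}\label{lem:tf}
The complex $\mathsf E(M)$ is a torsion-free sheaf in degree zero if and only if $e_JM'\in\mathsf A^+$ and $e_JM''\in\mathsf A^-$.
\end{lemma}

\begin{proof}
Put $F=\mathsf C(M)$, and let $H^i_c$ denote the direct sum of the local cohomology functors at the closed points of $\Af^2/\Gamma$. Then $H^i_c(F)=0$ for $i\le0$, and $H^1_c(F)$ has finite length. For unframed $N$, Proposition~\ref{prop:monad} gives $\Hom(N,M)=\Hom(N,H_c^1(F))$ and $\Hom(M,N)=\Hom(\mathcal H^1(F),N)$. So $M'=H^1_c(F)$ and $M''=\mathcal H^1(F)$. Both cohomology functors commute with $e_J$. Therefore every finite-dimensional $\Pi_J$-module $N$ satisfies
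\begin{equation}\label{eq:homs}
\Hom(N,e_JF[1])=\Hom(N,e_JM'),\qquad\Hom(e_JF,N[-1])=\Hom(e_JM'',N),
\end{equation}
and the groups with smaller shifts vanish.

The complex $E=\mathsf E(M)$ is a torsion-free sheaf outside a proper subscheme of $S_K$. It is therefore a torsion-free sheaf exactly when $\Hom(G,E[i])=0$ for $i\le0$ and $\Hom(E,G[-1])=0$, for all sheaves $G$ with proper support in $S_K$. By \eqref{eq:pair} we may assume that $G=G^\pm$. Apply $\Psi_K$ and \eqref{eq:homs}. The conditions for $G^+$ say that $\Hom(e_JM'',\mathsf A^+)=0$, and those for $G^-$ say that $\Hom(\mathsf A^-,e_JM')=0$.
\end{proof}

\begin{proposition}\label{prop:stability}
Let $M$ have dimension $(v',w)$ with $v'|_J=v|_J$. Then $M$ is $\theta$-semistable if and only if $\mathsf E(M)$ is a torsion-free sheaf. In that case its stable factors are copies of the $\kk_k$ with $k\in K$, together with one framed module $M^\circ$ whose dimension vector $v^\circ$ satisfies $v^\circ\le v$.
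\end{proposition}

\begin{proof}
Assume first that \eqref{eq:cone} holds. Let $N$ be an unframed submodule or quotient of $M$ with $e_JN\ne0$. In \eqref{eq:dims} we have $m\le v_0$, so $\theta(N)>0$ if $e_JN\in\mathsf A^+$, and $\theta(N)<0$ if $e_JN\in\mathsf A^-$.

If the conditions of Lemma~\ref{lem:tf} hold, then $e_JN\in\mathsf A^+$ for every unframed submodule and $e_JN\in\mathsf A^-$ for every unframed quotient. So $M$ is semistable, and equality $\theta(N)=0$ occurs only when $e_JN=0$. Conversely, if $e_JM'\notin\mathsf A^+$, then it has a nonzero submodule in $\mathsf A^-$. This equals $e_JN$ for the submodule $N\subseteq M'$ that it generates, and $N$ destabilises $M$. Likewise, if $e_JM''\notin\mathsf A^-$, then $M''$ has a quotient $N$ with $0\ne e_JN\in\mathsf A^+$, which destabilises $M$.

Now let $(v,w)=(n\delta,s\rho_0)$ and let $\theta$ lie in the relative interior of $\sigma_K$. The argument applies unless $e_JN\in\mathsf A^-$ has $m=n$. If such an $N$ is a submodule, then it contains $a(W)$. So $V/N$ is an unframed quotient with $\theta(V/N)=\theta(d)>0$, and $M$ is unstable as required. If such an $N$ is a quotient, then $a=0$ and $M''=V$. This cannot happen when $e_JM''\in\mathsf A^-$, because no nonzero module in $\mathsf A^-$ has dimension $n\delta$.

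Finally, let $M$ be semistable. Remove submodules and quotients $\kk_k$ with $k\in K$ until none remain. The result $M^\circ$ is semistable, and it is stable by the statement about equality. For $k\in K$, the map $\iota_k$ of $M^\circ$ is injective and $\kappa_k$ is surjective. So $v^\circ$ is dominant by \eqref{eq:vertex}, and \eqref{eq:max} applies.
\end{proof}

\subsection{The bijection on closed points}
The universal module over the semistable locus of $\Rep(v,w)$ gives a three-term complex $\mathsf E$ of sheaves that are flat over the base. On each closed fibre its cohomology is a framed sheaf in degree zero, so its cohomology is a flat family of framed sheaves. The classifying map is $G(v)$-invariant. Good quotients are universal for maps to algebraic spaces \cite[Theorem~6.6]{Alp}, so we obtain a morphism
\[
\alpha\colon\M_\theta(v,w)\longrightarrow\Fr_K(v,w).
\]

\begin{proposition}\label{prop:bijective}
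The morphism $\alpha$ is bijective on closed points.
\end{proposition}

\begin{proof}
Let $E$ be a framed sheaf and put $F'=\Psi(Lh^*E)$. This complex lies in degrees at most $1$, agrees with $E$ away from the origin, and satisfies $e_JF'=\Psi_K(E)$. The latter has no negative cohomology, and its $\mathcal H^0$ is torsion-free. So $e_J$ kills the negative cohomology of $F'$ and the torsion of $\mathcal H^0(F')$. Let $F$ be the cone of the map from this torsion to $\tau_{\ge0}F'$. Then $F=\mathsf C(M_E)$ for a framed module $M_E$ by Proposition~\ref{prop:monad}, and $\mathsf E(M_E)\cong E$ by \eqref{eq:E}. By Proposition~\ref{prop:stability}, $M_E$ is semistable, and we can add copies of the $\kk_k$ to $M_E^\circ$ to reach dimension $v$. Since $\mathsf E$ is exact and $\mathsf E(\kk_k)\cong0$, the resulting point maps to $E$.

Suppose that $\mathsf E(M)\cong E$ as framed sheaves. Adjunction gives a map $F'\to\mathsf C(M)$. It factors through $F$, because $\mathsf C(M)$ has no negative cohomology and has torsion-free $\mathcal H^0$. We obtain a map $M_E\to M$ that is the identity on $W$ and an isomorphism on $V_j$ for $j\in J$. Its kernel and cokernel are iterated extensions of the $\kk_k$, so $M^\circ\cong M_E^\circ$. Hence $E$ determines the S-equivalence class of $M$.
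\end{proof}

\section{The moduli space as a quiver variety}

\subsection{Quiver varieties of finite type}
Write $Z(v)=\Rep(v,w)\git G(v)$ for the affine quotient with its natural scheme structure. Its coordinate ring is generated by traces of cycles and by matrix entries of paths between framing vertices \cite[Theorem~1.3]{Lus}. So adding simple summands gives closed immersions $Z(v)\subseteq Z(v')$ for $v\le v'$.

\begin{lemma}\label{lem:dynkin}
Let $v$ be supported on $K$.
\begin{enumerate}
\item[(i)] If $v$ is dominant, then $Z(v)$ is a normal variety in which the $0$-stable modules are dense.
\item[(ii)] If $v$ is minuscule, then $Z(v)=Z(v')$ for every $v'\ge v$ supported on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Merge the framing vertices into one vertex of dimension one, and let $\mathbf v=(1,v)$. By \cite[Theorems~1.2 and~5.6]{CB01}, the scheme $\Rep(v,w)$ is integral with simple general point provided that $(\beta,\mathbf v-\beta)\le-2$ for all $0<\beta\le v$, where $(\,,)$ is the symmetric Euler form. Here $(\beta,\mathbf v-\beta)=-\mu(v)\cdot\beta-(\beta,\beta)$, so the inequality holds. Normality follows from \cite{CB03}.

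(ii) We use a scheme-theoretic form of the reduction to dominant weights in \cite{Maf}. Suppose that $\mu(v')_k<0$, so that $\dim V_k^+<2v'_k$. The quotient by $\GL(V_k)$ of the scheme of complexes \eqref{eq:vertex} embeds, by $Q=\iota_k\kappa_k$, as a closed subscheme of
\[
\{Q\in\End(V_k^+)\mid Q^2=0,\ \tr Q=0\}.
\]
By Newton's identities, these equations are equivalent to $Q^2=0$ together with the vanishing of the non-leading coefficients of the characteristic polynomial. They therefore define a reduced scheme \cite{Wey}, \cite[Theorem~3.8]{MWY}. Each of its points has rank at most $v'_k-1$. So the quotient is the whole of this scheme, whether $\dim V_k$ equals $v'_k$ or $v'_k-1$. The relations at the other vertices involve $\iota_k$ and $\kappa_k$ only through $Q$. Since taking invariants is exact, $Z(v'-\rho_k)=Z(v')$.

Repeating this gives $Z(v'')=Z(v')$ with $v''$ dominant. By \eqref{eq:max} we have $v''\le v\le v'$, and the claim follows.
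\end{proof}

\subsection{Trace relations}
The paths that do not contain $B_1B_2$ form a basis of $\Lambda'$, because this word has no self-overlap. So $e\Lambda'e$ is the free algebra on the elements $u_{mn}=bB_2^nB_1^ma$ with $m,n\ge0$. Put $\Sigma=e\Lambda e=e\Lambda'e\rtimes\Gamma$. With central variables $\xi,\eta$, define $t_{mn}\in e\Lambda'e$ by
\[
u=1+\sum_{m,n\ge0}u_{mn}\xi^{m+1}\eta^{n+1},\qquad\log u=\sum_{m,n\ge0}t_{mn}\xi^{m+1}\eta^{n+1}.
\]
Let $e_0=(1-e)|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\gamma$ and $\overline\Lambda=\Lambda/\Lambda e_0\Lambda$. The $\overline\Lambda$-modules are those with $V_0=0$. We write $\HC_*$ for cyclic homology, so that $\HC_0(\Lambda)=\Lambda/[\Lambda,\Lambda]$.

\begin{lemma}\label{lem:trace}
In positive degrees, the map $\HC_0(\Sigma)\to\HC_0(\overline\Lambda)$ is surjective, and its kernel is spanned by the $t_{mn}$ and the image of $e\Lambda e_0\Lambda e$.
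\end{lemma}

\begin{proof}
We work in positive degrees throughout. Put $R=\kk[x,y]^\Gamma$ and $\fa=\Lambda e\Lambda$, so that $\Lambda/\fa=\kk[x,y]\rtimes\Gamma$. The cyclic homology of this algebra is a sum of contributions from the fixed loci of elements of $\Gamma$ \cite{Bar}. Nontrivial elements fix only the origin and contribute only in degree zero. Therefore
\begin{equation}\label{eq:HC}
Re_0\xrightarrow{\ \sim\ }\HC_0(\Lambda/\fa),\qquad\HC_1(\Lambda/\fa)\cong\big(\Omega^1_{\kk[x,y]}/d\kk[x,y]\big)^\Gamma\cong R\,dx\wedge dy.
\end{equation}

We first show that the $t_{mn}$ span $L=\ker(\HC_0(\Sigma)\to\HC_0(\Lambda))$. Put $X_1=1-\xi B_1$ and $X_2=1-\eta B_2$. Then $u=1+\xi\eta\,bX_2^{-1}X_1^{-1}a$, so modulo commutators
\[
\log u\equiv\log\big(1+\xi\eta\,abX_2^{-1}X_1^{-1}\big)=\log\big(X_2X_1X_2^{-1}X_1^{-1}\big)\equiv0,
\]
by the Baker--Campbell--Hausdorff formula. Hence $t_{mn}\in L$.

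Projection to the component of $1\in\Gamma$, followed by taking the part linear in the $u_{mn}$, maps $\HC_0(\Sigma)$ to the coinvariants $\kk[x,y]_\Gamma$. It sends $t_{mn}$ to the class of $x^my^n$. So the span of the $t_{mn}$ has dimension at least $\dim R_d$ in degree $d+2$.

On the other hand, the basis of paths shows that $\Lambda e\otimes_\Sigma e\Lambda\to\fa$ is an isomorphism. Thus $p\otimes q\mapsto qp$ defines a left inverse to $\HC_0(\Sigma)\to\fa/[\Lambda,\fa]$. The exact sequence of relative cyclic homology
\[
\HC_1(\Lambda/\fa)\longrightarrow\fa/[\Lambda,\fa]\longrightarrow\HC_0(\Lambda)
\]
and \eqref{eq:HC} now give $\dim L_{d+2}\le\dim R_d$. So the $t_{mn}$ span $L$.

Next, $\HC_0(\overline\Lambda)$ is the quotient of $\HC_0(\Lambda)$ by the image of $e_0\Lambda e_0$, and $\HC_0(\Lambda/\fa)$ is the quotient by the image of $\Sigma$. Surjectivity therefore follows from \eqref{eq:HC}. Suppose that $f\in\Sigma$ is congruent to $c\in e_0\Lambda e_0$ modulo $[\Lambda,\Lambda]$. By \eqref{eq:HC}, $c$ lies in $e_0\fa e_0$. Write $c=\sum p_iq_i$ with $p_i\in e_0\Lambda e$ and $q_i\in e\Lambda e_0$. Then $f-\sum q_ip_i$ represents an element of $L$, as required.
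\end{proof}

\subsection{Deformations with constant determinant}
From now on $A$ denotes a local Artin $\kk$-algebra with residue field $\kk$ and maximal ideal $\fm_A$. Let $N$ be a finitely generated torsion-free module over $\widehat R=\kk[[x,y]]^\Gamma$. It is locally free on the punctured spectrum $U_0$, so $\Ext^1(N,N)$ is finite-dimensional and the deformation functor of $N$ has a hull $H(N)$ \cite{Sch}.

The logarithm classifies deformations over $A$ of a line bundle on $U_0$ by $H^1(U_0,\cO)\otimes\fm_A$. The determinant of a deformation of $N$ thus has a class in this space, natural in $A$. The coefficients of these classes define an ideal $\fd(N)\subset H(N)$ such that a map $H(N)\to A$ kills $\fd(N)$ exactly when the determinant of the induced deformation is constant.

\begin{lemma}\label{lem:local}
Let $E$ be a closed point of $\Fr_K(v,w)$ with complete local ring $O_E$. Let $E_p$ denote the completed stalk of $E$ at a singular point $p$ of $S_K$.
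\begin{enumerate}
\item[(i)] The ring $O_E$ is a power series ring over $\widehat\bigotimes_pH(E_p)$, and the two rings are equal if $H^1(\sEnd(E)(-D))=0$.
\item[(ii)] A map $O_E\to A$ defines a family with constant determinant if and only if it kills the ideal $\fd_E$ generated by the $\fd(E_p)$.
\item[(iii)] Let $N_p$ be the kernel of a surjection from a finite free module onto $E_p$. Then $N_p$ is reflexive, $H(E_p)$ is a power series ring over $H(N_p)$, and $\fd(N_p)$ generates $\fd(E_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The base of any formally versal family is a power series ring over the hull. So for (i) and (iii) we must check that certain maps of deformation functors are smooth. Let $A'\to A$ be a small extension.

(i) Take a framed deformation $E_A$, and lifts to $A'$ of its completed stalks at the singular points. Let $Z$ be the finite set where $S_K$ is singular or $E$ is not locally free. On an affine neighbourhood of $p\in Z$ containing no other point of $Z$, lifting is governed by $\Ext^2(E,E)$ and $\Ext^1(E,E)$. These have finite length and are unchanged by completion. So the prescribed lift at a singular point comes from a lift on this neighbourhood. At a nonsingular point some lift exists, since $E$ has projective dimension at most one there. Away from $Z$, framed lifts exist locally and are locally isomorphic. The framed lifts that are locally isomorphic to the chosen ones form a gerbe banded by $\sEnd(E)(-D)$. It has a global object by Lemma~\ref{lem:vanishing}, which proves smoothness. The kernel of the tangent map is $H^1(\sEnd(E)(-D))$, which gives the second claim.

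(ii) The global determinant has a class in $H^1(U,\cO)\otimes\fm_A$. Since $H^1(\bS_K,\cO)=0$, the group $H^1(U,\cO)$ injects into $\bigoplus_pH^2_p(\cO)$. So this class vanishes exactly when the local classes do.

(iii) Write the surjection as $\widehat R^m\to E_p$, where $\widehat R$ is the complete local ring at $p$. Its kernel is reflexive because $E_p$ is torsion-free. The surjection lifts to any deformation of $E_p$, uniquely up to an automorphism of $\widehat R^m\otimes A$ that is trivial modulo $\fm_A$. Taking the kernel therefore defines a map of deformation functors, and it inverts determinants. Given a lift of the kernel to $A'$, the obstruction to lifting its inclusion lies in $\Ext^1(N_p,\widehat R^m)$. This vanishes because $N_p$ is maximal Cohen--Macaulay and $\widehat R$ is Gorenstein. The cokernel of the lifted inclusion is flat over $A'$, so the map is smooth.
\end{proof}

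Every reflexive $\widehat R$-module has the form $(W\otimes\kk[[x,y]])^\Gamma$ \cite{Aus}. The next result is the heart of the paper.

\begin{theorem}\label{thm:local}
Let $N=(W\otimes\kk[[x,y]])^\Gamma$. Take $K=I$, and let $v$ be the minuscule vector with $v_0=0$. Then $H(N)/\fd(N)$ is the complete local ring of $Z(v)$ at the origin. In particular, it is normal.
\end{theorem}

\begin{proof}
Here every module is $\theta$-semistable, so $\M_\theta(v,w)=Z(v)$ by Lemma~\ref{lem:dynkin}(i). The morphism $\alpha$ sends the origin to $E_0=\pi_*(W\otimes\cO)$, whose completed stalk is $N$. Since $\sEnd(E_0)=\pi_*(\End(W)\otimes\cO)$, Lemma~\ref{lem:local}(i) gives $O_{E_0}=H(N)$. It suffices to show that $\alpha$ maps the $A$-points centred at the origin bijectively onto the deformations of $E_0$ with constant determinant.

\smallskip\noindent\textsc{Step 1: transition matrices.} Any family of framed sheaves over an affine base gives a bundle on the formal neighbourhood of the line $z=0$ in $\PP^2$. The framing extends to trivialisations on the charts $x\ne0$ and $y\ne0$, with transition matrix congruent to $1$ modulo $z$. Put $\xi=z/x$ and $\eta=z/y$. A Laurent monomial of degree zero with positive exponent of $z$ is of exactly one of three kinds: regular on the first chart, regular on the second chart, or equal to some $\xi^{m+1}\eta^{n+1}$ with $m,n\geq0$. By induction on the power of $z$, there is therefore a unique choice of trivialisations for which the transition matrix has the form
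\[
\mathbf u=1+\sum_{m,n\ge0}\mathbf u_{mn}\xi^{m+1}\eta^{n+1}.
\]
The $\mathbf u_{mn}$ are $\End(W)$-valued functions on the base, compatible with base change.

For the monad $\mathsf C(M)$, trivialisations on the two charts are given by
\[
\omega\mapsto\big(0,-z(x-zB_1)^{-1}a\omega,\ \omega\big)\qquad\text{and}\qquad\omega\mapsto\big(z(y-zB_2)^{-1}a\omega,\ 0,\ \omega\big).
\]
Adding the image of $z(y-zB_2)^{-1}(x-zB_1)^{-1}a\omega$ to the first expression shows that
\begin{equation}\label{eq:transition}
\mathbf u=1+z^2b(y-zB_2)^{-1}(x-zB_1)^{-1}a.
\end{equation}
(A similar expression appears in the work of Berest--Wilson \cite{BeW} on ideals of the Weyl algebra.) So $\mathbf u_{mn}$ is the action of $u_{mn}$. By the surjectivity in Lemma~\ref{lem:trace}, the entries of these matrices generate the coordinate ring of $Z(v)$. Hence $\alpha$ is injective on $A$-points. Since the $t_{mn}$ are sums of commutators, we also have $\det\mathbf u=1$ on $Z(v)$.

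\smallskip\noindent\textsc{Step 2: deformations of $E_0$.} A deformation $E_A$ of $E_0$ gives an infinitesimal deformation of the trivial bundle on $\PP^2\setminus0$. This surface is covered by the affine charts $x\ne0$ and $y\ne0$, and the normalisation of Step~1 can be carried out on them by induction on the length of $A$. So the $\mathbf u_{mn}$ lie in $\End(W)\otimes\fm_A$, almost all vanish, and they determine the framed bundle on $\PP^2\setminus0$. Framed isomorphisms are unique, hence $\Gamma$-equivariant, and $E_A$ is reflexive over $\cO_X$. Thus $\mathbf u$ determines $E_A$. Moreover, $\det\mathbf u$ is the normalised transition function of $\det E_A$, so the determinant is constant if and only if $\det\mathbf u=1$. It remains to show that every $E_A$ with $\det\mathbf u=1$ comes from $Z(v)$.

Regard $E_A$ as a sheaf on $X$ framed by $W\otimes A$, and let $F$ be the reflexive sheaf on $P$ that agrees with it away from the origin. Then $\pi_*F=E_A$. By Proposition~\ref{prop:monad}, $F=\mathsf C(M)$ for a framed module $M=V\oplus(W\otimes A)$. As $E_A$ is an iterated extension of copies of $E_0$, we have $V_0=H^1(E_A(-D))=0$. By \eqref{eq:transition}, $u_{mn}$ acts on $W\otimes A$ as $\mathbf u_{mn}$. So the action of $\Sigma$ is a homomorphism
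\[
\varphi\colon\Sigma\longrightarrow\End(W)\otimes A
\]
that kills $e\Lambda e_0\Lambda e$. It takes values in $\End(W)\otimes\fm_A$ in positive degrees, and it vanishes in large degrees.

The module $V$ need not be flat over $A$, so it does not yet give a point of $Z(v)$. However, $\tr\log\mathbf u=\log\det\mathbf u=0$, which means that $\tr\varphi(t_{mn})=0$ for all $m,n$. By Lemma~\ref{lem:trace}, $\tr\circ\varphi$ descends to a linear map $\tau\colon\HC_0(\overline\Lambda)_{>0}\to\fm_A$ that vanishes in large degrees.

\smallskip\noindent\textsc{Step 3: invariant theory.} Pass to the quiver presentation of $\overline\Lambda$. Let $\mathsf P$ be the graded polynomial ring with the following variables: one for each rotation class of nontrivial cycles avoiding the framing vertices, and one for each matrix entry of each nontrivial path that meets the framing vertices exactly at its two ends. By multiplying matrices, every path between framing vertices acquires a matrix over $\mathsf P$, and every nontrivial cycle acquires a trace in $\mathsf P$. Define $\psi\colon\mathsf P\to A$ on the variables using $\tau$ and $\varphi$. It sends the trace of each cycle $c$ to $\tau(c)$ and the matrix of each path $q$ to $\varphi(q)$. It vanishes in large degrees because $\fm_A$ is nilpotent.

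For $v'\ge v$ with $v'_0=0$, evaluation gives a surjection $\mathsf P\to\kk[Z(v')]$. By \cite[Theorem~1.2]{CYlbp}, its kernel is generated by two kinds of element:
\begin{itemize}
\item traces and matrix entries of elements in the ideal of relations;
\item identities that hold for all representations of dimension $(v',w)$ of the quiver without relations.
\end{itemize}
The map $\psi$ kills the first kind, since $\tau$ and $\varphi$ are defined modulo the relations. By the second fundamental theorem of invariant theory \cite{Pro}, the second kind occurs only in degrees greater than $\min_{k\in I}v'_k$. So for large $v'$ the map $\psi$ defines an $A$-point of $Z(v')$ centred at the origin. We have $Z(v')=Z(v)$ by Lemma~\ref{lem:dynkin}(ii). The image of this point under $\alpha$ has transition matrix $\mathbf u$, so it is $E_A$.
\end{proof}

\subsection{Proof of the isomorphism}

\begin{lemma}\label{lem:seesaw}
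A family of framed sheaves over a normal variety $T$ has constant determinant.
\end{lemma}

\begin{proof}
The surface $S_K$ is rational, so $U$ has an open subset $U_1$ that embeds in $\Af^2$. Pullback of divisor classes from $T$ to $U_1\times T$ is surjective. So the determinant on $U_1\times T$ is the pullback of a reflexive sheaf on $T$, which is invertible by faithful flatness. Locally on $T$, the determinant therefore has a rational section whose divisor is supported on $(U\setminus U_1)\times T$. Such a divisor is pulled back from $U$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:nonreduced}]
Write $\Fr=\Fr_K(v,w)$ and let $E$ be a closed point. Each singular point of $S_K$ is Kleinian. By Lemma~\ref{lem:local} and Theorem~\ref{thm:local}, $O_E/\fd_E$ is a complete local ring of a product of normal varieties. So it is normal, and $\fd_E$ contains the nilradical.

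For the opposite inclusion, let $T$ be the normalisation of the reduction of an \'etale chart at $E$. By Lemmas~\ref{lem:seesaw} and~\ref{lem:local}(ii), $\fd_E$ maps to zero in the complete local rings of $T$ over $E$. The ring $(O_E)_{\mathrm{red}}$ injects into their product. Hence $\fd_E$ is the nilradical of $O_E$, and $\Fr_{\mathrm{red}}$ is normal.

By Proposition~\ref{prop:bijective}, $\alpha$ is a bijective morphism from $\M_\theta(v,w)$ to $\Fr_{\mathrm{red}}$. Its source is irreducible, if nonempty, so it is birational because the characteristic is zero. By Zariski's Main Theorem it is an isomorphism.

A family that factors through $\Fr_{\mathrm{red}}$ has constant determinant by Lemma~\ref{lem:seesaw}. Conversely, if a family over $T$ has constant determinant, then every infinitesimal neighbourhood of every closed point of $T$ maps to $\Fr_{\mathrm{red}}$, and hence so does $T$. Thus $\Fr_K^{\det}(v,w)=\Fr_{\mathrm{red}}\cong\M_\theta(v,w)$.

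The stalks of $E$ have finite projective dimension exactly when every $N_p$ is free. In that case $H(N_p)=\kk$ and $O_E$ is regular. Otherwise some $N_p$ has a summand $N=(\rho\otimes\kk[[x,y]])^{\Gamma_p}$, where $\rho$ is a nontrivial irreducible representation of the local group $\Gamma_p$. Tensor the Koszul resolution of $\kk$ over $\kk[[x,y]]$ with $\rho$ and take invariants. Since $\rho^{\Gamma_p}=0$, the result is a self-extension of $N$, that is, a first-order deformation. Its class on the punctured spectrum is the identity times the \v Cech class of $\pm1/xy$, so its trace is nonzero. Deforming the complementary summand trivially shows that $\fd(N_p)\ne0$. Hence the nilradical $\fd_E$ is nonzero.
\end{proof}

\begin{corollary}\label{cor:hilb}
The functor $\Fr_K^{\det}(n\delta,\rho_0)$ is the Hilbert functor of $n$ points on $S_K$. Hence $\Hilb^n(S_K)\cong\M_\theta(n\delta,\rho_0)$ as schemes for $\theta$ in the relative interior of $\sigma_K$.
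\end{corollary}

\begin{proof}
Sections of line bundles on open subsets of $\bS_K\times T$ extend across closed subsets that are finite over $T$, because $\bS_K$ is a normal surface. So the ideal sheaf of a finite flat family $Z$ has trivial determinant. It has $v_j=n\delta_j$, since $\cV_j(-D)$ is acyclic by \eqref{eq:E}.

Conversely, the moduli space is connected, so every family $E$ in it has trivial determinant locally on $T$. Outside a closed subset finite over $T$, the sheaf $E$ is invertible, so it has a unique trivialisation extending the framing. This extends to a map $E\to\cO$ that is injective on every fibre. Its cokernel is the structure sheaf of a finite flat family. The two constructions are mutually inverse.
\end{proof}

\begin{remark}
For $n>1$ the cone $\sigma_K$ is optimal in every rank $s$. If $\theta$ vanishes on the $\rho_k$ with $k\in K$ and defines a nef class on $\Fr_K^{\det}(n\delta,s\rho_0)$, pull this class back along $I_Z\mapsto I_Z\oplus\cO^{s-1}$. Then $\theta\in\sigma_K$ by \cite[Theorem~1.3]{CW}. We do not claim that \eqref{eq:cone} is optimal for general $(v,w)$.
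\end{remark}

\section{Counting the crepant resolutions}

Fix $\theta$ satisfying \eqref{eq:cone} and suppose that $Y=\M_\theta(v,w)$ is nonempty. For small $\epsilon\in\QQ^K$, extended by zero on $J$, put $Y_\epsilon=\M_{\theta+\epsilon}(v,w)$. It is projective over $Y$.

We use the local structure theorem for quiver varieties \cite[\S3]{BS}, \cite[\S4]{BCS}. Near a polystable module $M^\circ\oplus\bigoplus N_t^{c_t}$, a variation of GIT morphism is \'etale locally the product of an affine space with the morphism from a quiver variety to its affine quotient. The quiver is the Ext-quiver of the $N_t$, the dimension vector is $(c_t)$, and the framing is $(\dim\Ext^1(M^\circ,N_t))$. This identification respects stable loci.

At a point of $Y$, Proposition~\ref{prop:stability} shows that the quiver is the Dynkin quiver on $K$, with dimension vector $v-v^\circ$ and framing $\mu(v^\circ)$. The associated weight is $\mu(v)$, which is dominant. By Lemma~\ref{lem:dynkin}(i), stable modules are dense in $Y$, so each $Y_\epsilon\to Y$ is birational.

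The unframed stable factors of a $(\theta+\epsilon)$-semistable module are supported on $K$. Their dimension vectors are therefore roots $\beta\in\Phi_K^+$ with $\epsilon(\beta)=0$. Thus $Y_\epsilon$ is a symplectic resolution of $Y$ whenever $\epsilon$ lies in an open Weyl chamber.

\begin{lemma}\label{lem:wall}
Let $\epsilon$ lie in an open Weyl chamber, let $\epsilon_0$ be a general point of a wall $\beta^\perp$ of that chamber, and put $m=\mu(v)\cdot\beta$. The morphism $Y_\epsilon\to Y_{\epsilon_0}$ is an isomorphism if and only if $\M_{\theta+\epsilon_0}(v-\beta,w)$ is empty. Otherwise its exceptional locus is an irreducible divisor if $m=0$, and has codimension two if $m=1$.
\end{lemma}

\begin{proof}
There is a unique $\epsilon_0$-stable unframed module $N$ of dimension $\beta$, and it is rigid \cite{BS}. The strictly polystable modules are the $M^\circ\oplus N^c$ with $c\ge1$, and they exist exactly when $\M_{\theta+\epsilon_0}(v-\beta,w)\ne\varnothing$. The Euler form gives $\dim\Ext^1(M^\circ,N)=2c+m$. So the local model is the Springer map of $T^*\mathrm{Gr}(c,2c+m)$, and the preimage of the stratum indexed by $c$ has codimension $c(c+m)$. If any such stratum is nonempty, the local model shows that the one with $c=1$ is nonempty. It is irreducible, being the stable locus of $\M_{\theta+\epsilon_0}(v-\beta,w)$. For $m=0$ the exceptional locus of the local model is cut out by a determinant, so it has pure codimension one.
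\end{proof}

Let $\widetilde Y=Y_\epsilon$ with all $\epsilon_k>0$. It parametrises the $\theta$-semistable modules with no quotient $\kk_k$, $k\in K$. Let $\Delta_k\subset\widetilde Y$ be the locus of modules with a submodule $\kk_k$. This is the exceptional locus for the wall $\rho_k^\perp$, and $\widetilde Y\to Y$ is an isomorphism outside $\bigcup\Delta_k$.

The base point free theorem \cite[Theorem~3.24]{KM} gives $N^1(\widetilde Y/Y)=\Pic(\widetilde Y)_\QQ/\Pic(Y)_\QQ$. So $Y$ is $\QQ$-factorial exactly when the exceptional divisors span this space. The cohomology of $\widetilde Y$ is generated by tautological classes \cite{MN}. Hence $N^1(\widetilde Y/Y)$ is spanned by the classes $\lambda_i$ of the determinants of the tautological bundles $\mathcal R_i$. As $\theta$ can vary in an open subset of $\QQ^J$, we have $\lambda_j=0$ for $j\in J$. The class $\sum\epsilon_k\lambda_k$ is ample whenever all $\epsilon_k>0$, so each $\lambda_k$ is nef.

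The locus $\Delta_k$ is covered by curves contracted at the wall $\rho_k^\perp$. On these curves $\lambda_k$ is positive and every other $\lambda_l$ is zero. Consequently,
\begin{equation}\label{eq:movable}
\text{if $\Delta_k$ is a nonzero divisor and $\textstyle\sum_l c_l\lambda_l$ is movable, then }c_k\ge0.
\end{equation}
Any projective crepant resolution of $Y$ is isomorphic to $\widetilde Y$ in codimension one \cite[Corollary~3.54]{KM}. Its ample cone is therefore an open set of movable classes in $N^1(\widetilde Y/Y)$. Two such resolutions coincide if and only if their ample cones meet.

\begin{proof}[Proof of Theorem~\ref{thm:resolutions}]
(i) The determinant of the complex $\Psi^{-1}\mathsf C(M)$ extends $\det\mathsf E(M)|_U$ to $\bS$. Counting the summands $\cV_k^\vee$ in its three terms shows that it has degree $-\mu(v)_k$ on $\ell_k$. Any other extension differs from it by a combination of the $\ell_k$ with $k\in K$, and a line bundle descends to $\bS_K$ exactly when it has degree zero on these curves. So the determinant extends to $\bS_K$ if and only if $\mu(v)$ lies in the root lattice. As $v$ is minuscule, this means that $\mu(v)=0$.

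Suppose that $\mu(v)=0$. On $\widetilde Y$ the map $\kappa_k$ is surjective, so $\iota_k\colon\mathcal R_k\to\ker\kappa_k$ is a map between bundles of the same rank. Its determinant defines an effective divisor with support $\Delta_k$ and class $-\sum_{l\in K}C_{kl}\lambda_l$. The Cartan matrix of $K$ is invertible, so these classes span $N^1(\widetilde Y/Y)$ and $Y$ is $\QQ$-factorial.

If $k,l\in K$ are adjacent and $\Delta_l\ne\varnothing$, then the class attached to $k$ is positive on the curves covering $\Delta_l$. So $\Delta_k\ne\varnothing$. Thus, on each connected component of $K$, either all $\Delta_k$ are nonzero divisors, or all are empty and the corresponding $\lambda_k$ vanish. By \eqref{eq:movable}, every movable class is nef. The ample cone of any projective crepant resolution therefore meets that of $\widetilde Y$, which proves uniqueness.

(ii) For generic $\vartheta$, the variety $\M_\vartheta(v',w)$ is nonempty exactly when $w-v'$ is a weight of the integrable module of highest weight $w$ \cite{Nak94,Nak98}. Here $w$ is written in fundamental weights and $v'$ in simple roots. Non-emptiness for generic $\vartheta$ implies it for all $\vartheta$. The weights of this module are the Weyl conjugates of the dominant weights below $w$ \cite[Proposition~12.5]{Kac}, so $w-v'-n\delta$ is a weight for $n\gg0$.

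Replace $v$ by $v+n\delta$, which does not change $\mu(v)$, and choose $\theta$ accordingly. For $n\gg0$, $Y$ is nonempty and no morphism in Lemma~\ref{lem:wall} is an isomorphism. The curves in the $\Delta_k$ then show that the $\lambda_k$ with $k\in K$ form a basis of $N^1(\widetilde Y/Y)$. By Lemma~\ref{lem:wall}, the exceptional prime divisors are the $\Delta_k$ with $k\in K_0=\{k\in K\mid\mu(v)_k=0\}$. So $Y$ is $\QQ$-factorial only if $K_0=K$.

By \eqref{eq:movable}, all movable classes lie in $\Omega=\{\sum\epsilon_k\lambda_k\mid\epsilon_k\ge0\text{ for }k\in K_0\}$. A hyperplane $\beta^\perp$ that meets the interior of $\Omega$ has $\beta$ not supported on $K_0$, so $\mu(v)\cdot\beta=1$. Crossing it is an isomorphism in codimension one that preserves the tautological bundles. Hence each open Weyl chamber in $\Omega$ lies in the ample cone of the corresponding $Y_\epsilon$. It equals that cone, because each of its walls contracts a curve. The projective crepant resolutions of $Y$ are therefore in bijection with the Weyl chambers in $\Omega$. There are $|\mathsf W_K|/|\mathsf W_{K_0}|=|\mathsf W_K\cdot\mu(v)|$ of these.
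\end{proof}

\end{document}
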